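\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,eucal,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\oK}{\overline{\mathcal{K}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\xF}{\mathbb{F}}
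\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dop}{\Delta^{\op}}
\newcommand{\DFop}{\Delta_{\xF}^{\op}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\COLL}{\mathrm{COLL}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator*{\colim}{colim}

\title{Existence and Uniqueness of the Composition Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the symmetric collections in an $\infty$-operad $\V$ form a double $\infty$-category under the composition product. Whenever they do, we identify it with a double $\infty$-category of free commutative $\V$-algebras. In particular, the enriched $\infty$-operads of Chu and Haugseng agree, for every space of colours, with those defined as monads on free presentably symmetric monoidal $\infty$-categories. We also show that the coloured composition product can be made coherently associative, naturally in $\V$, in only one way.
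\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operad consists of operations of every arity, together with a rule for substituting operations into one another. Kelly \cite{Kelly} observed that this structure is that of an associative algebra for the \emph{composition product} of symmetric sequences. To allow several colours, put $\Sym X := \coprod_{n} X^{n}_{h\Sigma_n}$ for a space $X$, and call a functor $\Sym X\times Y\to\V$ an \emph{$(X,Y)$-collection} in $\V$. The composite of an $(X,Y)$-collection $\Phi$ and a $(Y,Z)$-collection $\Psi$ is then given by
\[
(\Phi\odot\Psi)(x_1,\dots,x_n;z)\simeq \colim_{\mathbf{n}\to\mathbf{m},\ (y_j)\in Y^m}\ \bigotimes_{j}\Phi((x_i)_{i\mapsto j};y_j)\otimes\Psi(y_1,\dots,y_m;z).
\]
Haugseng \cite{Hau} made this formula homotopy-coherent. His main theorem concerns a symmetric monoidal $\infty$-category $\V$ that is compatible with colimits indexed by all small spaces, meaning that these exist and are preserved by $\otimes$ in each variable. It provides a double $\infty$-category $\COLL(\V)$ of spaces and collections, whose associative algebras are the (flagged) $\V$-enriched $\infty$-operads of \cite{CH}.

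In this paper we find the optimal hypothesis for this theorem, identify the double $\infty$-category it produces, and prove that it is unique.

The universal property of $\COLL(\V)$ defines a \emph{virtual} double $\infty$-category for any $\infty$-operad $\V$, so the question is when its horizontal morphisms can be composed. For a class $\K$ of small spaces, let $\COLL_\K(\V)$ be the part whose objects lie in $\K$.

\begin{thmA}\label{thmA}
Let $\V$ be an $\infty$-operad, and let $\K$ be a class of spaces that contains the point and the path spaces of its members. Then $\COLL_\K(\V)$ is a double $\infty$-category if and only if $\V$ is a symmetric monoidal $\infty$-category compatible with colimits indexed by the spaces in $\K$, by countable sets, and by $BG$ for all finite groups $G$.
\end{thmA}

When $\K$ contains all spaces, this is a converse to Haugseng's theorem. When $\K=\{*\}$ it says that symmetric sequences form a monoidal $\infty$-category, with the expected universal property, precisely when $\V$ is compatible with countable coproducts and orbits of finite groups. This holds for countable sets and for $\omega_1$-compact spectra, to which the hypothesis of \cite{Hau} does not apply. It fails for the opposite of the $\infty$-category of spectra.

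There is a second, widely used, approach to the composition product. The $\infty$-category $\V[X]:=\Fun(\Sym X,\V)$ is the free commutative $\V$-algebra on $X$. Hence $(X,Y)$-collections are morphisms of $\V$-algebras $\V[Y]\to\V[X]$, and can be composed as such. These morphisms are the horizontal morphisms of a ``Kleisli'' double $\infty$-category $\KL_\K(\V)$.

\begin{thmA}\label{thmB}
Under the equivalent conditions of Theorem~\ref{thmA}, there is an equivalence of double $\infty$-categories
\[ \KL_\K(\V)\simeq\COLL_\K(\V), \]
natural in $\V$. In particular, for every $X\in\K$ the composition product of $(X,X)$-collections is the monoidal structure given by composing $\V$-algebra endomorphisms of $\V[X]$.
\end{thmA}

The comparison of the two approaches was left open in \cite[\S 1.2]{Hau}. Arakawa \cite{Ara} recently settled the case of one colour and presentable $\V$. Theorem~\ref{thmB} allows any space of colours, includes change of colours, and needs no presentability.

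Our last result shows that any other natural construction must give the same answer. Here we allow all spaces as objects.

\begin{thmA}\label{thmC}
Let $\C$ be the $\infty$-category of presentably symmetric monoidal $\infty$-categories, or that of symmetric monoidal $\infty$-categories compatible with colimits indexed by spaces. Let $\mathbb{D}$ be a functor from $\C$ to double $\infty$-categories. Suppose that the graph $\mathbb{D}_1\rightrightarrows\mathbb{D}_0$ is naturally equivalent to that of $\COLL$, in such a way that the horizontal units and binary horizontal composites of $\mathbb{D}$ are naturally equivalent to those of $\COLL$. Then the space of natural equivalences $\mathbb{D}\simeq\COLL$ is contractible.
\end{thmA}

Nothing is assumed here about the associator of $\mathbb{D}$ or its higher coherences. In particular, when $\K$ contains all spaces the natural equivalence of Theorem~\ref{thmB} is unique.

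\subsection{Overview of Results}
In \S\ref{sec:back} we recall the universal property of $\COLL(\V)$, which is phrased in terms of levelled forests, and describe free $\V$-algebras.

Theorem~\ref{thmB} is proved in \S\ref{sec:free}. We encode a chain of morphisms of $\V$-algebras as a cartesian fibration $E\to[n]$. Given a forest with $n$ levels, we attach an extra leaf to each vertex and consider the diagrams of this shape in $E$ whose extra leaves carry objects of $\V$. These form an $\infty$-category that depends functorially on $E$ and on the forest. Once the colours of the edges are fixed it has a terminal object, and these terminal objects define the comparison functor. That it is an equivalence can then be checked one object at a time.

In \S\ref{subsec:nec} we complete the proof of Theorem~\ref{thmA}, by recovering the tensor product and colimits of $\V$ from composites in arities $0$ and $1$. In \S\ref{subsec:uniq} we prove Theorem~\ref{thmC}. The key fact is that the $n$-fold composition product has a contractible space of natural endomorphisms, because a tree whose edges all have different colours has no symmetries. We draw the consequences for enriched $\infty$-operads in \S\ref{subsec:monads}.

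\subsection{Related Work}
\subsubsection*{Free Algebras}
For ordinary categories, the description of the composition product by endofunctors is attributed to Carboni in \cite{Kelly}. Coloured versions are developed in \cite{BD,FGHW,GJ}. Brantner \cite[\S 4.1.2]{Bra} carried it over to $\infty$-categories for one colour. Arakawa's comparison \cite{Ara} proceeds by rectification to model categories, and he notes that no direct $\infty$-categorical proof was known. Zetto \cite{Zet} takes monads on $\V[X]$ as the definition of coloured enriched $\infty$-operads, and compares them with Lurie's $\infty$-operads when $\V$ is the $\infty$-category of spaces. Corollary~\ref{cor:monads} compares them with those of \cite{CH} for every presentable $\V$. Our use of an extra input from $\V$ is in the spirit of Lurie's description of enrichment by weak modules \cite{HA}, an operadic version of which appears in \cite{Hau26}.

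\subsubsection*{Composition without Colimit Hypotheses}
Ching \cite{Ching} showed that for ordinary categories the composition product is still oplax monoidal when $\otimes$ fails to preserve colimits. Virtual Day convolutions occur in \cite[\S 3.5]{Hau}, and Blom, Loubaton and Ruit \cite{BLR} characterize exactly when exponentials of virtual double $\infty$-categories exist. We therefore claim no novelty for the existence of $\COLL(\V)$ as a virtual object. Theorem~\ref{thmA} concerns its representability.

\subsubsection*{Rigidity}
Ara, Groth and Guti\'errez \cite{AGG} proved that the $\infty$-category of $\infty$-operads in spaces has no non-trivial automorphisms, a result of the same flavour as Theorem~\ref{thmC}. Our proof combines two familiar ideas: computing natural operations on corepresenting objects, as for plethories \cite{BW}, and using trees as generic composites, as in \cite{GHK}.

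\section{Background on Collections and Free Algebras}\label{sec:back}

In \S\ref{subsec:coll} we state what we need from \cite{Hau}, and in \S\ref{subsec:freealg} we discuss free algebras. We write $\cS$ for the $\infty$-category of small spaces, $\Cat$ for that of large $\infty$-categories, and $\xF_*$ for the category of finite pointed sets. Our $\infty$-operads may be large. The class $\K$ is always as in Theorem~\ref{thmA}, and is viewed as a full subcategory of $\cS$.

\subsection{Forests and Collections}\label{subsec:coll}

A \emph{virtual double $\infty$-category} is a generalized non-symmetric $\infty$-operad $\cO\to\Dop$ \cite[Definition 2.1.8]{Hau}. A \emph{cell} $(\Phi_1,\dots,\Phi_n)\to\Psi$ is a morphism over the active map $[1]\to[n]$. Its boundary is a pair $(f,g)$ of vertical morphisms, and we write $\Cell_{f,g}$ for the space of cells with this boundary. By the Segal conditions, a morphism of virtual double $\infty$-categories is an equivalence if it is one on $\cO_0$, on $\cO_1$, and on all spaces of cells. We call $\cO$ a \emph{double $\infty$-category} if $\cO\to\Dop$ is a cocartesian fibration. In that case there are cocartesian cells $(\Phi_1,\dots,\Phi_n)\to\Phi_1\odot\dots\odot\Phi_n$, and these are closed under composition.

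\begin{defn}[\cite{Bar}]
A \emph{forest} with $n$ levels is a sequence $F=(a_0\to\dots\to a_n)$ of maps of finite sets. A morphism from $F$ to $G=(b_0\to\dots\to b_m)$ in $\DFop$ consists of a map $\sigma\colon[m]\to[n]$ and inclusions $b_k\subseteq a_{\sigma(k)}$ that form cartesian squares with the structure maps.

The set of \emph{vertices} of $F$ is $\nu F:=a_1\amalg\dots\amalg a_n$. The \emph{inputs} of $t\in a_j$ form its preimage $\inp(t)\subseteq a_{j-1}$. Vertices give a functor $\nu_+\colon\DFop\to\xF_*$. A vertex $t\in a_j$ is sent to its image in $a_{\sigma(l)}$ if $\sigma(l-1)<j\le\sigma(l)$ and this image lies in $b_l$, and to the base point otherwise.
\end{defn}

\begin{notation}
A \emph{tree} is a forest with $a_n=*$, and its \emph{leaves} are the elements of $a_0$. For spaces $X_0,\dots,X_n$, let $\bT(X_0,\dots,X_n)$ be the space of trees with $n$ levels and labellings $x\colon a_i\to X_i$. Thus $\bT(X,Y)\simeq\Sym X\times Y$ is the space of labelled corollas. Remembering only the leaves and the root gives a map
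\[\partial\colon\bT(X_0,\dots,X_n)\to\Sym X_0\times X_n.\]
Given $(X_{j-1},X_j)$-collections $\phi_j$ and a vertex $t\in a_j$ of a labelled forest, we put $\phi(t):=\phi_j(x_{\inp(t)};x_t)$.
\end{notation}

\begin{defn}
Let $\cO$ be a virtual double $\infty$-category and $X\colon\cO_0\to\cS$ a functor. Let $\cO_X\to\cO\times_{\Dop}\DFop$ be the left fibration for the right Kan extension of $(o,a)\mapsto X(o)^a$ from the fibre over $[0]$. Its fibre at $(o,F)$ is the space of labellings $\prod_i X(o_i)^{a_i}$.

An \emph{$\cO$-algebroid} in an $\infty$-operad $\V$ is a pair $(X,A)$, where $A\colon\cO_X\to\V^\otimes$ lies over $\nu_+$ and takes every morphism whose image in $\cO$ is inert to an inert morphism.
\end{defn}

These are the operadic algebroids of \cite[Notation 4.2.7]{Hau}. The $\Dop$-algebroids are the flagged $\V$-enriched $\infty$-operads.

\begin{propn}\label{prop:coll}
For every $\infty$-operad $\V$ there is a virtual double $\infty$-category $\COLL(\V)$ such that morphisms $\cO\to\COLL(\V)$ are naturally equivalent to $\cO$-algebroids in $\V$. The universal algebroid $U$ has the following properties.
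\begin{enumerate}[(i)]
\item It identifies $\COLL(\V)_0$ with $\cS$. By restriction to corollas, it identifies horizontal morphisms from $X$ to $Y$ with $(X,Y)$-collections.
\item Applying $U$ to the morphisms $T\to\partial T$ gives an equivalence
\[
\Cell_{f,g}(\phi_1,\dots,\phi_n;\psi)\simeq\lim_{T\in\bT(X_0,\dots,X_n)}\Mul_\V\bigl((\phi(t))_{t\in\nu T};\,((f,g)^*\psi)(\partial T)\bigr).
\]
We call the resulting multimorphisms the \emph{components} of a cell.
\item The components of a composite of cells are the composites of their components.
\end{enumerate}
\end{propn}

\begin{proof}
Suppose first that $\V$ is symmetric monoidal and compatible with colimits indexed by spaces. By \cite[Corollary 4.2.8]{Hau} there is a framed double $\infty$-category with this universal property, and it satisfies (i). Its cartesian squares are given by restriction \cite[Remark 3.4.12, Proposition 3.5.6]{Hau}. The components of its cocartesian cells exhibit $\phi_1\odot\dots\odot\phi_n$ as the left Kan extension of $T\mapsto\bigotimes_t\phi(t)$ along $\partial$ \cite[Proposition 3.5.7, Lemma 4.1.7]{Hau}. These two facts give (ii), and (iii) is the functoriality of $U$.

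In general, $\V$ is a full suboperad of the $\infty$-category of large presheaves on its symmetric monoidal envelope. Apply the first case to the latter, in the next universe. Then restrict to small spaces and $\V$-valued collections using \cite[Lemma 2.1.11]{Hau}.
\end{proof}

The universal property makes $\COLL(\V)$ a functor of $\V$. We write $\Coll_X(\V)$ for its fibre at $X$, the non-symmetric $\infty$-operad of $(X,X)$-collections and cells with identity boundary.

\subsection{Free Algebras}\label{subsec:freealg}

\begin{defn}
Let $\oK$ be the smallest class of spaces with the following two properties. It contains $\K$, the countable sets, and $BG$ for finite $G$. It also contains the source of any map whose target and fibres lie in $\oK$.

Let $\Cat(\oK)$ be the $\infty$-category of large $\infty$-categories with $\oK$-colimits and functors that preserve them, equipped with the tensor product of \cite[\S 4.8.1]{HA}. Put $\D:=\CAlg(\Cat(\oK))$. A \emph{$\V$-algebra} is an object of $\D_{\V/}$. The $\infty$-category $\Fun^\otimes_\V(A,B)$ of morphisms of $\V$-algebras is determined by
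\[\Map(I,\Fun^\otimes_\V(A,B))\simeq\Map_{\D_{\V/}}(A,B^I).\]
\end{defn}

Colimits over a space can be computed fibrewise along any map of spaces. The objects of $\D$ are therefore exactly the $\V$ that satisfy the condition in Theorem~\ref{thmA}. If $X\in\K$, then $\Sym X$ lies in $\oK$. So do its path spaces, being finite disjoint unions of finite products of path spaces of $X$.

\begin{notation}
For $\V\in\D$ and $X\in\K$, let $\V[X]$ be the free $\V$-algebra on $X$, so that $\Fun^\otimes_\V(\V[X],A)\simeq\Fun(X,A)$. For $s=(x_1,\dots,x_k)\in\Sym X$ we write $[s]:=x_1\otimes\dots\otimes x_k\in\V[X]$.
\end{notation}

The following is a standard ambidexterity argument (cf.\ \cite{Har}).

\begin{lemma}\label{lem:free}
There is an equivalence $\V[X]\simeq\Fun(\Sym X,\V)$ under which
\[\Map(v\otimes[s],M)\simeq\Map_\V(v,M(s)).\]
The counit maps exhibit $M$ as $\colim_{s\in\Sym X}M(s)\otimes[s]$.
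\end{lemma}

\begin{proof}
Put $Z=\Sym X$. The left adjoint $L\colon\Cat\to\Cat(\oK)$ is symmetric monoidal, so $\V[X]\simeq\V\otimes L(Z)$. As an object of $\Cat(\oK)$, this corepresents the functors $H\colon\V\times Z\to\W$ that preserve $\oK$-colimits in the first variable.

We claim that $\Fun(Z,\V)$ has the same property. Evaluation at $s$ has a left adjoint $s_!v=\Map_Z(s,-)\otimes v$, and the counits give $M\simeq\colim_s s_!M(s)$. Restriction along $(v,s)\mapsto s_!v$ therefore has the inverse that sends $H$ to $M\mapsto\colim_sH(M(s),s)$. Indeed, one composite is the identity by this formula for $M$, and the other because
\[\colim_{s'}\Map_Z(s,s')\otimes H(v,s')\simeq H(v,s).\]
The resulting equivalence takes $v\otimes[s]$ to $s_!v$.
\end{proof}

In particular, if $q\colon\V[X]\to\W[X']$ is induced by $p\colon\V\to\W$ and $f\colon X\to X'$, then $qM\simeq\colim_s pM(s)\otimes[fs]$. Hence
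\begin{equation}\label{eq:adj}
\Map(qM,M')\simeq\lim_{s\in\Sym X}\Map_\W(pM(s),M'(fs)).
\end{equation}

\section{The Double $\infty$-Category of Free Algebras}\label{sec:free}

We construct $\KL_\K(\V)$ in \S\ref{subsec:kl} and a morphism from it to $\COLL_\K(\V)$ in \S\ref{subsec:nerve}. In \S\ref{subsec:comp} we show that this is an equivalence. To obtain naturality, we let $\V$ vary throughout.

\subsection{Chains of Algebras as Fibrations}\label{subsec:kl}

\begin{defn}
A \emph{cartesian algebra} over an $\infty$-category $J$ is a commutative monoid in $\Cat_{/J}$ obtained by cartesian unstraightening from a functor $J^{\op}\to\D$. A \emph{morphism} of cartesian algebras is a morphism of commutative monoids that preserves $\oK$-colimits on fibres. It is \emph{strict} if it also preserves cartesian morphisms. Cocartesian algebras are defined dually.

Let $\bA_n$ be the $\infty$-category of strict morphisms $\V\times[n]\to E$, where $\V\in\D$ and $E$ is a cartesian algebra over $[n]$. Its morphisms are commutative squares given by some $\V\to\W$ and a morphism $E\to E'$, which need not be strict. Pullback makes $\bA_\bullet$ a simplicial $\infty$-category over $\D$.
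\end{defn}

An object of $\bA_n$ is thus a chain of morphisms of $\V$-algebras $\Phi_j\colon E_j\to E_{j-1}$. A morphism $e\to e'$ in $E$ over $j-1\to j$ is a morphism $e\to\Phi_je'$ in $E_{j-1}$.

\begin{lemma}\label{lem:squares}
\leavevmode
\begin{enumerate}[(i)]
\item $\bA_\bullet$ satisfies the Segal condition.
\item Its fibre at a $\V$-algebra $A$ is the monoidal $\infty$-category $\Fun^\otimes_\V(A,A)$ under composition.
\item Let $\Phi\colon A_1\to A_0$ and $\Psi\colon B_1\to B_0$ be objects of $\bA_1$ over $\V$ and $\W$. The space of morphisms from $\Phi$ to $\Psi$ over $p\colon\V\to\W$ and $q_i\colon A_i\to B_i$ is the space of maps $q_0\Phi\to\Psi q_1$ in $\Fun^\otimes_\V(A_1,B_0)$. The strict morphisms are the invertible maps.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following result of \cite[\S 2.3]{HHLN}. Functors $I\to\Cat_{/[n]}$ whose values are cartesian fibrations are naturally equivalent to functors $[n]^{\op}\to\Cat_{/I}$ whose values are cocartesian fibrations, since both unstraighten to curved orthofibrations over $[n]\times I$. This is an equivalence of $\infty$-categories if on both sides we take the transformations that pointwise preserve the (co)cartesian morphisms.

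Now pass to commutative monoids. Fix a functor $I\to\D$, with associated cocartesian algebra $\V_I$. Its lifts to $\bA_n$ correspond to functors from $[n]^{\op}$ to the $\infty$-category of cocartesian algebras over $I$ equipped with a strict morphism from $\V_I$. This proves (i).

It also shows that the space of maps from $I$ to the fibre in (ii) is the monoid of endomorphisms of $A\times I$ over $I$ and under $\V\times I$. This monoid is $\Map(I,\Fun^\otimes_\V(A,A))$ under composition, which proves (ii).

For (iii) take $I=[1]$. The cocartesian fibration for $q_1$ is naturally the pushout of $A_1\times[1]$ and $B_1$ along $A_1\times\{1\}$. A map from it to the cocartesian fibration for $q_0$ therefore consists of a map $B_1\to B_0$ and a compatible map from $A_1$ to the $\infty$-category of sections $A_0\times_{B_0}B_0^{[1]}$. Applying this to the $\xF_*$-diagrams that encode our algebras, under $\V$, gives (iii).
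\end{proof}

\begin{defn}
Let $\bK_n$ be the $\infty$-category of objects of $\bA_n$ together with spaces $X_0,\dots,X_n\in\K$ and identifications $E_i\simeq\V[X_i]$. In other words, it is the pullback of $\bA_n$ along $(\V,X)\mapsto\V[X]$ at each vertex. Then $\bK_\bullet$ is a category object with $\bK_0=\D\times\K$. We write $\bK\to\Dop$ for its cocartesian fibration, and $\KL_\K(\V)$ for the fibre of $\bK$ at $\V\in\D$. This is a double $\infty$-category.
\end{defn}

A horizontal morphism $\Phi\colon\V[Y]\to\V[X]$ is equivalent to the $(X,Y)$-collection $\phi(s;y):=\Phi(y)(s)$. We always denote this collection by the corresponding lower-case letter. By Lemma~\ref{lem:squares}(iii), the freeness of $\V[Y]$, and \eqref{eq:adj}, the space of morphisms in $\bK_1$ over $(p,f,g)$ is
\begin{equation}\label{eq:maps}
\Map_{\bK_1}(\Phi,\Psi)_{p,f,g}\simeq\Map(p\phi,(f,g)^*\psi).
\end{equation}
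It follows that $\bK_1\to\D$ is a cocartesian fibration, and by the Segal condition so is each $\bK_n\to\D$. The cocartesian morphisms are the strict morphisms that are invertible on the spaces $X_i$, and these are preserved by the simplicial operators. Thus $\KL_\K(\V)$ is a functor of $\V\in\D$, by extension of scalars.

\subsection{From Algebras to Collections}\label{subsec:nerve}

We first define diagrams in a cartesian algebra whose shape is a sequence of pointed sets.

\begin{construction}
Let $\mathcal{Q}\to\Dop$ be the cocartesian fibration for $[n]\mapsto\Fun([n],\xF_*)$. A morphism $P\to P'$ in $\mathcal{Q}$ over $\sigma\colon[m]\to[n]$ is a natural transformation $P\sigma\to P'$. For $E\in\bK_n$, let $E^\otimes\to[n]\times\xF_*$ be the unstraightening over $\xF_*$ of the commutative monoid $E$. For $P\colon[n]\to\xF_*$, let $\Gamma(E,P)$ be the $\infty$-category of lifts of $(\id,P)$ to $E^\otimes$.

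Explicitly, such a lift has an object $e_{i,u}\in E_i$ for each non-base point $u$ of $P(i)$. For $i\geq1$ it also has morphisms
\[\bigotimes_{u'\mapsto u}e_{i-1,u'}\to e_{i,u}\]
in $E$ over $i-1\to i$.

We claim that $\Gamma$ is a functor $\bK\times_{\Dop}\mathcal{Q}\to\Cat$. Taking sections over $[n]$ is a functor on the cocartesian fibration for $[n]\mapsto\Cat_{/[n]}$, since it is the relative right adjoint of $(C,[n])\mapsto C\times[n]$ (by the dual of \cite[Proposition 7.3.2.6]{HA}). We therefore have a natural transformation
\[\Fun_{/[n]}([n],E^\otimes)\to\Fun([n],\xF_*)\]
of functors on $\bK$. Its components are cocartesian fibrations, whose cocartesian morphisms are detected pointwise and so are preserved by the transition functors. Unstraightening over $\bK$ thus gives a cocartesian fibration over $\bK\times_{\Dop}\mathcal{Q}$, with fibres $\Gamma(E,P)$.

The functoriality of $\Gamma$ is given by restricting along $\sigma$, applying the morphism of algebras, and tensoring along $P\sigma\to P'$.
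\end{construction}

The shapes we need are forests with an extra leaf at each vertex.

\begin{construction}
For a forest $F=(a_0\to\dots\to a_n)$, put
\[P_F(i):=(a_i\amalg a_{i+1}\amalg\dots\amalg a_n)_+.\]
For $i\le i'$, the map $P_F(i)\to P_F(i')$ sends $t\in a_j$ to its image in $a_{\max(j,i')}$. We think of $a_i$ as the edges at level $i$, and of the remaining elements as the extra leaves of the vertices still to come.

For a morphism $F\to G=(b_0\to\dots\to b_m)$ over $\sigma$, we define $P_F(\sigma k)\to P_G(k)$ as follows. Given $t\in a_j$ with $j\ge\sigma k$, let $l\ge k$ be least with $\sigma l\ge j$. Send $t$ to its image in $a_{\sigma l}$ if $l$ exists and this image lies in $b_l$, and to the base point otherwise.

Since the squares defining $F\to G$ are cartesian, an element of $a_{\sigma l}$ lies in $b_l$ if and only if its image in $a_{\sigma l'}$ lies in $b_{l'}$, for any $l'\ge l$. Replacing $k$ by $k'\geq k$ replaces $l$ by $\max(l,k')$, so these maps are natural in $k$. They are also compatible with composition. Indeed, given $\sigma'\colon[m']\to[m]$ and $k=\sigma'r$, an index $r'\ge r$ satisfies $\sigma\sigma'r'\ge j$ if and only if $\sigma'r'\ge l$. Thus $F\mapsto P_F$ is a functor $\DFop\to\mathcal{Q}$ over $\Dop$.

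All of these maps send edges to edges or to the base point. The quotients
\[L_F(i):=P_F(i)/(a_i)_+=(a_{i+1}\amalg\dots\amalg a_n)_+\]
therefore give a second such functor. Let $C_F$ be constant at $(\nu F)_+$. On elements that are not edges, the rule above is the one that defines $\nu_+$. Hence the projections $P_F\to L_F\leftarrow C_F$ are natural in $F$.
\end{construction}

\begin{construction}
There are natural functors
\[
\V^{\nu F}\to\Gamma(\V\times[n],C_F)\to\Gamma(E,C_F)\to\Gamma(E,L_F),
\]
the first given by constant diagrams. We also have natural functors
\[
\Gamma(E,P_F)\to\prod_iE_i^{a_i}\leftarrow\prod_iX_i^{a_i}.
\]
These are the unit of right Kan extension from the fibre over $[0]$, and the right Kan extension of the inclusion of generators $X^a\to\V[X]^a$. We can therefore define a functor $R$ on $\bK\times_{\Dop}\DFop$ by
\[
R(E,F):=\V^{\nu F}\times_{\Gamma(E,L_F)}\Gamma(E,P_F)\times_{\prod_iE_i^{a_i}}\prod_iX_i^{a_i}.
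\]
\end{construction}

\begin{lemma}\label{lem:fibre}
The fibre of $R(E,F)$ at a labelling $x\in\prod_iX_i^{a_i}$ is equivalent, over $\V^{\nu F}$, to $\prod_{t\in\nu F}\V_{/\phi(t)}$. A morphism of forests over an inert map acts by projecting to some of the factors.
\end{lemma}

\begin{proof}
A lift over $[n]$ is a compatible family of lifts over the edges $j-1\to j$. The map $P_F(j-1)\to P_F(j)$ is the sum of the identity of $a_{j+1}\amalg\dots\amalg a_n$ and the maps $\{t\}\amalg\inp(t)\to\{t\}$ for $t\in a_j$. The identity summands, together with the objects on the extra leaves, form the image in $\Gamma(E,L_F)$. This image is prescribed by an object $(v_t)\in\V^{\nu F}$, while the objects on the edges are prescribed by $x$.

What remains is, for each $j$ and $t\in a_j$, a morphism $v_t\otimes[x_{\inp(t)}]\to x_t$ in $E$ over $j-1\to j$. The fibre is thus the product over $t$ of the pullbacks of $(E_{j-1})_{/\Phi_jx_t}$ along $v\mapsto v\otimes[x_{\inp(t)}]$. By Lemma~\ref{lem:free} these pullbacks are the slices $\V_{/\phi(t)}$.

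For a morphism of forests over an inert map $\sigma$, each $P_F(\sigma k)\to P_G(k)$ is inert, and so only discards some of this data.
\end{proof}

\begin{propn}
There is a morphism of virtual double $\infty$-categories
\[N\colon\KL_\K(\V)\to\COLL_\K(\V),\]
natural in $\V\in\D$, which is the identity on objects and takes $\Phi$ to $\phi$.
\end{propn}

\begin{proof}
Let $\bK_X$ be the left fibration of labellings over $\bK\times_{\Dop}\DFop$. The unstraightening of $R$ is a cocartesian fibration over $\bK_X$, and by Lemma~\ref{lem:fibre} its fibres have terminal objects. The full subcategory of these maps to $\bK_X$ by an equivalence, and so defines a section $\tau$. Composing $\tau$ with the projections $R(E,F)\to\V^{\nu F}$ gives a functor $A$ from $\bK_X$ to the cocartesian fibration over $\D\times\xF_*$ with fibres $\V^\otimes$. It takes $(E,F,x)$ to $(\phi(t))_{t\in\nu F}$.

The functor $A$ takes a morphism to a cocartesian one whenever the corresponding functor between fibres of $R$ preserves the terminal object. By Lemma~\ref{lem:fibre} this holds for morphisms whose image in $\KL_\K(\V)$ is inert, so $A$ restricts to a $\KL_\K(\V)$-algebroid in each $\V$. It also holds for cocartesian morphisms over $p\colon\V\to\W$, which act by the functors $\V_{/\phi(t)}\to\W_{/p\phi(t)}$. Straightening over $\D$, we see that these algebroids are natural in $\V$. Now apply Proposition~\ref{prop:coll}.
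\end{proof}

\subsection{The Comparison}\label{subsec:comp}

Fix $\V$ and $E\in\KL_\K(\V)_n$, and let $\Phi:=\Phi_1\cdots\Phi_n$. We denote the collection of $\Phi$ by $\phi_{0n}$. Applying $N$ to the cocartesian cell $(\Phi_1,\dots,\Phi_n)\to\Phi$ gives components $\bigotimes_t\phi(t)\to\phi_{0n}(\partial T)$. For a tree $T$ whose root has label $z$, the component is adjoint to a map
\begin{equation}\label{eq:cocone}
w_0(T):=\bigotimes_{t\in\nu T}\phi(t)\otimes[x_{a_0}]\longrightarrow\Phi(z)
\end{equation}
in $\V[X_0]$.

\begin{lemma}\label{lem:colim}
The maps \eqref{eq:cocone} exhibit $\Phi(z)$ as the colimit of $w_0$ over the space $\bT(X_0,\dots,X_n)_z$ of trees with root label $z$.
\end{lemma}

\begin{proof}
Push the diagram $\tau(E,T)$ forward along the active map from $P_T$ to the constant functor at $\{1\}_+$. This gives a section
\[
w_0(T)\to w_1(T)\to\dots\to w_n(T)=z
\]
of $E$, natural in $T$, where $w_i(T)$ is the tensor product of $[x_{a_i}]$ and the objects $\phi(t)$ for $t\in a_{i+1}\amalg\dots\amalg a_n$. The maps to $\{1\}_+$ are compatible with $T\to\partial T$, so the composite $w_0(T)\to z$ corresponds to \eqref{eq:cocone}.

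We induct on $n$. For $n=0$ the space of trees is a point and the map is the identity of $z$.

For $n>0$, let $T'=(a_1\to\dots\to a_n)$ and consider the projection
\[\bT(X_0,\dots,X_n)_z\to\bT(X_1,\dots,X_n)_z,\qquad T\mapsto T'.\]
Since $P_T$ restricts to $P_{T'}$, the part $w_1\to\dots\to w_n$ of our section is pulled back along this map. The fibre at $T'$ is $(\Sym X_0)^{a_1}$. On this fibre, $w_0(T)\to\Phi_1w_1(T')$ is the tensor product of a fixed object of $\V$ with the counits
\[
\phi_1(s_t;x_t)\otimes[s_t]\to\Phi_1(x_t),\qquad t\in a_1.
\]
By Lemma~\ref{lem:free}, and since $\otimes$ preserves $\oK$-colimits in each variable, this is a colimit cocone. Hence $\colim w_0\simeq\colim_{T'}\Phi_1w_1(T')$.

The same description of the fibres shows inductively that $\bT(X_1,\dots,X_n)_z$ lies in $\oK$. So $\Phi_1$ preserves colimits over this space, and the inductive hypothesis identifies the last colimit with $\Phi_1(\Phi_2\cdots\Phi_nz)$.
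\end{proof}

\begin{thm}\label{thm:comp}
For every $\V\in\D$, the morphism $N\colon\KL_\K(\V)\to\COLL_\K(\V)$ is an equivalence.
\end{thm}

\begin{proof}
It is the identity on $\K$, and every collection is of the form $\phi$.

Consider a square $\eta\colon q_0\Phi\to\Psi q_1$ with boundary $(f,g)$. The corresponding functor $E\to E'$ takes a map $v\otimes[s]\to\Phi(y)$ to the composite
\[v\otimes[fs]\to q_0\Phi(y)\xrightarrow{\ \eta\ }\Psi(gy).\]
Taking the counit, with $v=\phi(s;y)$, we see that $N$ acts on squares by the equivalence \eqref{eq:maps}. It is therefore an equivalence over $[1]$.

Finally, consider $n$-ary cells with target $\Psi$ and boundary $(f,g)$, and put $\psi':=(f,g)^*\psi$. In $\KL_\K(\V)$ these are the squares from $\Phi=\Phi_1\cdots\Phi_n$ to $\Psi$. By Proposition~\ref{prop:coll}(ii) and (iii), $N$ acts on them by the map
\[
\Map(\phi_{0n},\psi')\to\lim_T\Map\Bigl(\bigotimes_t\phi(t),\psi'(\partial T)\Bigr)
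\]
given by composing with the components above. By Lemma~\ref{lem:free}, this is the limit over $z\in X_n$ of the maps
\[
\Map_{\V[X_0]}(\Phi(z),\psi'(-;z))\to\lim_{T\in\bT(X_0,\dots,X_n)_z}\Map_{\V[X_0]}(w_0(T),\psi'(-;z)).
\]
These are equivalences by Lemma~\ref{lem:colim}.
\end{proof}

Together with Lemma~\ref{lem:squares}(ii), this proves Theorem~\ref{thmB}. Since $\KL_\K(\V)$ is a double $\infty$-category, it also proves that the condition in Theorem~\ref{thmA} is sufficient.

\section{The Composition Product: Existence and Uniqueness}

We now prove the other half of Theorem~\ref{thmA} in \S\ref{subsec:nec}, and Theorem~\ref{thmC} in \S\ref{subsec:uniq}. In \S\ref{subsec:monads} we return to enriched $\infty$-operads.

\subsection{The Necessary Colimits}\label{subsec:nec}

In this subsection $\V$ is an $\infty$-operad such that $\COLL_\K(\V)$ is a double $\infty$-category. We do not know in advance that composites are computed pointwise, so we will test them in arities $0$ and $1$, where there are no symmetries.

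\begin{notation}
Let $\phi_1,\dots,\phi_n$ be a chain of horizontal morphisms that starts and ends at $*$. Sorting trees by their number of leaves, Proposition~\ref{prop:coll}(ii) gives
\[
\Cell(\phi_1,\dots,\phi_n;\psi)\simeq\prod_{k\ge0}M^k(\phi_1,\dots,\phi_n;\psi(k)),
\]
where $M^k$ is the limit over the trees with $k$ leaves. We write $J$ for the horizontal unit of $*$.
\end{notation}

\begin{lemma}\label{lem:arity}
The components of the cocartesian cell exhibit $(\phi_1\odot\dots\odot\phi_n)(k)$ as corepresenting the functor $M^k(\phi_1,\dots,\phi_n;-)$ on $\Fun(B\Sigma_k,\V)$.
\end{lemma}

\begin{proof}
The product over $k$ of the Yoneda maps is an equivalence. Choose $\psi$ to agree with the composite in all arities other than $k$. The other factors are then pointed, so the $k$th map is a retract of the product.
\end{proof}

A tree with no levels has exactly one leaf. Hence $\emptyset:=J(0)$ is an initial object of $\V$. For $w\in\V$, let $w[1]$ be the symmetric sequence with value $w$ in arity $1$ and $\emptyset$ elsewhere.

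\begin{lemma}\label{lem:absorb}
The space $\Mul_\V(\emptyset,w_1,\dots,w_m;v)$ is contractible for all $w_1,\dots,w_m,v\in\V$.
\end{lemma}

\begin{proof}
We claim that if symmetric sequences $\phi_1,\dots,\phi_n$ all have value $\emptyset$ in arity $0$, then so does their composite. For $n=0$ this is the definition of $\emptyset$. In a tree without leaves every vertex in $a_1$ is nullary, so $M^0(\phi_1,\dots,\phi_n;-)$ depends on $\phi_1$ only through $\phi_1(0)\simeq J(0)$. By Lemma~\ref{lem:arity},
\[
(\phi_1\odot\dots\odot\phi_n)(0)\simeq(J\odot\phi_2\odot\dots\odot\phi_n)(0)\simeq(\phi_2\odot\dots\odot\phi_n)(0),
\]
and the claim follows by induction.

Thus $M^0(J,w_1[1],\dots,w_m[1];v)$ is contractible. The tree $\emptyset\to*\to\dots\to*$ has no automorphisms, and it contributes $\Mul_\V(\emptyset,w_1,\dots,w_m;v)$ as a direct factor of this space.
\end{proof}

In particular, a tree with a vertex $t$ such that $\phi(t)\simeq\emptyset$ contributes nothing to $M^k$.

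\begin{lemma}
$\V$ is a symmetric monoidal $\infty$-category, and $\emptyset\otimes w\simeq\emptyset$ for all $w$.
\end{lemma}

\begin{proof}
Only the linear tree contributes to cells out of $(w_1[1],\dots,w_m[1])$, so
\[\Cell(w_1[1],\dots,w_m[1];\psi)\simeq\Mul_\V(w_1,\dots,w_m;\psi(1)).\]
Restricting $U$ to linear trees therefore identifies the full suboperad of $\Coll_*(\V)$ on the objects $w[1]$ with the underlying non-symmetric $\infty$-operad of $\V$. By Lemma~\ref{lem:arity}, the composite of the $w_i[1]$ is initial in every arity other than $1$. This suboperad is thus closed under $\odot$, and so is a monoidal $\infty$-category.

Every composable pair of active maps in $\xF_*$ is isomorphic to a pair of order-preserving ones. It follows that $\V^\otimes\to\xF_*$ has locally cocartesian morphisms and that these compose, so it is a cocartesian fibration. The last claim is Lemma~\ref{lem:absorb}.
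\end{proof}

\begin{propn}\label{prop:nec}
$\V$ is compatible with colimits indexed by the spaces in $\K$, by countable sets, and by $BG$ for finite $G$.
\end{propn}

\begin{proof}
Let $X\in\K$, and view a diagram $D\colon\Sym X\to\V$ as an $(X,*)$-collection. Let $\epsilon$ be the $(*,X)$-collection that is constant at the unit $\one$ in arity $0$ and at $\emptyset$ elsewhere. The trees without leaves in $\bT(*,X,*)$ form the space $\Sym X$, so for $w\in\V$ we have
\begin{align*}
M^0(\epsilon,D;v)&\simeq\lim_{s\in\Sym X}\Map(D(s),v),\\
M^0(\epsilon,D,w[1];v)&\simeq\lim_{s\in\Sym X}\Map(D(s)\otimes w,v).
\end{align*}
By Lemma~\ref{lem:arity}, the components $D(s)\to u:=(\epsilon\odot D)(0)$ of the cocartesian cell form a colimit cocone.

The cocartesian cell of $(\epsilon,D,w[1])$ is the composite of those of $(\epsilon,D)$ and $(\epsilon\odot D,w[1])$. We also have $M^0(\epsilon\odot D,w[1];v)\simeq\Map(u\otimes w,v)$. By Proposition~\ref{prop:coll}(iii), the components of this cell in arity $0$ are therefore the maps $D(s)\otimes w\to u\otimes w$. By Lemma~\ref{lem:arity} these too form a colimit cocone. So $\V$ is compatible with colimits indexed by $\Sym X$.

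Extending diagrams by $\emptyset$, the same holds for any union of components of $\Sym X$. This includes $X$ itself. For $X=*$ it includes the two-point set of arities $0$ and $1$, so $\V$ is compatible with finite coproducts.

Now suppose $B\to\Sym(*)$ is a map with finite discrete fibres. Left Kan extensions along it exist and are preserved by $-\otimes w$, so $\V$ is compatible with colimits indexed by $B$. Take $B=\mathbb{N}$, with $k$ sent to arity $k$, and $B=BG$ for a subgroup $G\subseteq\Sigma_k$.
\end{proof}

This completes the proof of Theorem~\ref{thmA}.

\subsection{Uniqueness}\label{subsec:uniq}

In this subsection $\K=\cS$, and $\C$ is either $\D$ or $\CAlg(\mathrm{Pr}^L)$.

\begin{notation}
For $F,G\colon\C\to\Cat$, let $\Hom(F,G)$ be the $\infty$-category of natural transformations. It is the limit of $\Fun(F(\V),G(\W))$ over the twisted arrows $p\colon\V\to\W$ of $\C$. Let $\bV$ be the functor that takes $\V$ to its underlying $\infty$-category, and put $Q_n:=\COLL(-)_n$.

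We write $\Hom_\partial(Q_n,Q_1)$ for the $\infty$-category of transformations over $Q_0\times Q_0=\cS\times\cS$. It contains the $n$-fold composition product $\mu_n$, with $\mu_1=\id$. The hypothesis of Theorem~\ref{thmC} is that the unit and binary product of $\mathbb{D}$ are equivalent to $\mu_0$ and $\mu_2$ in these $\infty$-categories.
\end{notation}

\begin{lemma}\label{lem:poset}
Let $\nu$ be a finite set and $H\in\Hom(\bV^\nu,\bV)$. Suppose that $H(v)$ is equivalent to $\bigotimes_{t\in\nu}v_t$ for each $\V$ and each $v\in\V^\nu$, not necessarily naturally. Then the space $\Map(\bigotimes,H)$ is contractible.
\end{lemma}

\begin{proof}
Every $\infty$-category $C$ is naturally the colimit of $[j]\times\Map([l],C)$ over the twisted arrows $\theta\colon[j]\to[l]$ of $\Delta$. The functor $\V\mapsto\Map([l],\V^\nu)$ is corepresented by the free object $R_l$ of $\C$ on $[l]\times\nu$. The Yoneda lemma thus gives
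\[\Hom(\bV^\nu,\bV)\simeq\lim_{\theta}\Fun([j],R_l).\]

Now $R_l$ is a cocompletion of the free symmetric monoidal $\infty$-category on $[l]\times\nu$, which it contains as a full subcategory. The objects $\bigotimes_t(i_t,t)$ therefore span a full subcategory of $R_l$ equivalent to the poset $[l]^\nu$. Both $\bigotimes$ and $H$ give functors $[j]\to R_l$ that take $i$ to $\bigotimes_t(\theta i,t)$, and the space of maps between two such functors is contractible. Hence $\Map(\bigotimes,H)$ is a limit of contractible spaces.
\end{proof}

\begin{construction}
Let $T=(a_0\to\dots\to a_n)$ be an unlabelled tree and $v\in\V^{\nu T}$. We define $\ell_T(v)\in Q_n(\V)$ to have the sets $a_0,\dots,a_n$ as its spaces of colours. Its $j$th collection has value $v_t$ at $(\inp(t);t)$ for $t\in a_j$, and $\emptyset$ on all other components. The elements of $\inp(t)$ are distinct, so $(\inp(t);t)$ lies in a contractible component of $\Sym a_{j-1}\times a_j$. Hence this collection is the left Kan extension of $(v_t)_{t\in a_j}$.

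We label the edges of $T$ by themselves. For $G\in\Hom_\partial(Q_n,Q_1)$, we define $G_T\in\Hom(\bV^{\nu T},\bV)$ by
\[G_T(v):=G(\ell_Tv)(\partial T).\]
\end{construction}

\begin{lemma}\label{lem:generic}
For $G\in\Hom_\partial(Q_n,Q_1)$ we have
\[\Map(\mu_n,G)\simeq\lim_T\Map\bigl(\textstyle\bigotimes,G_T\bigr),\]
where $T$ ranges over the groupoid of unlabelled trees with $n$ levels.
\end{lemma}

\begin{proof}
Let $Q_n^\partial$ and $Q_n^\bT$ be the left fibrations over $Q_n$ with fibres $\Sym X_0\times X_n$ and $\bT(X_0,\dots,X_n)$. By Proposition~\ref{prop:coll}, $Q_1(\W)\to\cS\times\cS$ is the cartesian fibration for $(X,Y)\mapsto\Fun(\Sym X\times Y,\W)$. By the description of maps into such a fibration \cite[Proposition 7.3]{GHN}, evaluating collections gives
\[\Hom_\partial(Q_n,Q_1)\simeq\Hom(Q_n^\partial,\bV).\]

The universal algebroid provides a natural map from $\bigotimes_t\phi(t)$ to $\mu_n\circ\partial$ in $\Hom(Q_n^\bT,\bV)$. For each $\V$ this exhibits $\mu_n$ as a left Kan extension along $\partial\colon Q_n^\bT(\V)\to Q_n^\partial(\V)$, since Kan extensions along a map of left fibrations are computed fibrewise. It still does so after composing with any $p\colon\V\to\W$ in $\C$. Taking the limit over $p$, we get
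\[\Map(\mu_n,G)\simeq\Map\Bigl(\bigotimes_t\phi(t),\,G\circ\partial\Bigr).\]

Forgetting the labels maps $Q_n^\bT$ to the groupoid of unlabelled trees. The right-hand side is therefore the limit over $T$ of the corresponding mapping spaces for the fibres $Q_n^T$. An object of $Q_n^T(\V)$ is a chain of collections together with a labelling of $T$. Let $e\colon Q_n^T\to\bV^{\nu T}$ take it to $(\phi(t))_t$.

A morphism from $\ell_T(v)$ to this object is determined on colours by the labelling, and then consists of maps $v_t\to\phi(t)$. So $\ell_T$ is left adjoint to $e$. It commutes with every $p$, as $p$ preserves $\emptyset$, and so the adjunction is natural in $\V$. Hence
\[\Map\bigl(\textstyle\bigotimes\circ\, e,\,G\circ\partial\bigr)\simeq\Map\bigl(\textstyle\bigotimes,\,G\circ\partial\circ\ell_T\bigr)=\Map\bigl(\textstyle\bigotimes,G_T\bigr).\qedhere\]
\end{proof}

\begin{propn}\label{prop:rigid}
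For every $n\ge0$, the space of endomorphisms of $\mu_n$ in $\Hom_\partial(Q_n,Q_1)$ is contractible.
\end{propn}

\begin{proof}
The object $(\mu_n)_T(v)$ is a colimit over trees $T'=(b_0\to\dots\to b_n)$ with labellings $b_i\to a_i$ and an identification $\partial T'\simeq\partial T$. Such a tree contributes $\emptyset$ unless, at each vertex, the labelling maps the inputs bijectively to the inputs of the label. Inducting from the root, the labelling is then an isomorphism $T'\cong T$.

There is thus a single contributing component. It is contractible, because neither $T$ nor $\partial T$ has automorphisms that preserve the labels. So $(\mu_n)_T(v)\simeq\bigotimes_tv_t$, and Lemmas~\ref{lem:poset} and~\ref{lem:generic} apply.
\end{proof}

\begin{propn}\label{prop:graph}
The graph $Q_1\rightrightarrows Q_0$ in $\Fun(\C,\Cat)$ has a contractible space of automorphisms.
\end{propn}

\begin{proof}
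The space of automorphisms of $\cS$ is contractible, and hence so is that of the constant functor $Q_0$. It therefore suffices to consider automorphisms $\gamma$ of $Q_1$ over $Q_0\times Q_0$.

Let $a$ be a finite set. The functor $\V\mapsto\Fun(\Sym a,\V)^\simeq$ is corepresented by the presheaf $\infty$-category $\cP(\Sym(\Sym a))$, of which $\gamma$ induces an automorphism. This preserves the representable presheaves, since over a groupoid they are exactly the objects that corepresent colimit-preserving functors. It thus restricts to a symmetric monoidal automorphism of $\Sym(\Sym a)$, and then to an automorphism $\beta_a$ of the space $\Sym a$ of indecomposables. So $\gamma$ acts on $(a,*)$-collections by restriction along $\beta_a$.

As $\gamma$ preserves cartesian morphisms, the $\beta_a$ commute up to homotopy with the maps induced by inclusions of finite sets. The contractible components of $\Sym a$ correspond to the subsets of $a$. The component of $a$ itself is the only one of these that does not come from a proper subset, so it is fixed by $\beta_a$.

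For the corolla $T=(a\to*)$ this says that $\gamma_T(v)\simeq v$. By Lemmas~\ref{lem:poset} and~\ref{lem:generic}, $\Map(\id,\gamma)$ is contractible. So is $\Map(\gamma,\id)\simeq\Map(\id,\gamma^{-1})$, and so are the endomorphisms of $\id$ and of $\gamma$. Hence the space of equivalences $\id\simeq\gamma$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
A functor from $\C$ to double $\infty$-categories is a category object in $\mathcal{X}:=\Fun(\C,\Cat)$. Category objects with object of objects $Q_0$ are the same as associative algebras in $\mathcal{X}_{/Q_0\times Q_0}$, under fibre product over $Q_0$ \cite{Hau21}. The structures of a category object on our graph are therefore the morphisms of one-object non-symmetric $\infty$-operads from the associative operad to the endomorphism operad $\mathcal{E}$ of $Q_1$. Here
\[\mathcal{E}(n)=\Hom_\partial(Q_n,Q_1)^\simeq.\]

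Since $\COLL$ is such a structure, the components of the $\mu_n$ are closed under composition and form a suboperad $\mathcal{E}'$. By Proposition~\ref{prop:rigid}, every $\mathcal{E}'(n)$ is contractible. Thus $\mathcal{E}'$ is terminal, and the structures that factor through it form a contractible union of components of the space of all structures.

The structure defined by $\mathbb{D}$ is one of these, since its nullary and binary operations lie in $\mathcal{E}'$ and the others are composites of them. So the space of equivalences $\mathbb{D}\simeq\COLL$ extending the given equivalence of graphs is contractible. By Proposition~\ref{prop:graph}, the space of equivalences of graphs is contractible too.
\end{proof}

\begin{remark}
The proof uses several colours in an essential way. With one colour, Proposition~\ref{prop:rigid} already fails for $n=1$, since the transposition acts on every symmetric sequence in arity $2$. We make no uniqueness claim for constructions defined only for one colour. In particular, we have not checked that our equivalence restricts to the one constructed in \cite{Ara}.
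\end{remark}

\subsection{Enriched $\infty$-Operads as Monads}\label{subsec:monads}

Suppose $\V$ is presentably symmetric monoidal and $\K=\cS$. Then $\V[X]\simeq\V\otimes\cP(\Sym X)$ is $\Fun(\Sym X,\V)$ with Day convolution. By Lemma~\ref{lem:free}, a morphism of $\V$-algebras $\Phi\colon\V[Y]\to\V[X]$ is given by $M\mapsto\colim_sM(s)\otimes\Phi[s]$, and so preserves all small colimits. Thus $\Fun^\otimes_\V(\V[X],\V[X])$ is the monoidal $\infty$-category $\End^{L,\otimes}_\V(\Fun(\Sym X,\V))$ of cocontinuous symmetric monoidal $\V$-linear endofunctors used in \cite{Bra,Zet}. Theorem~\ref{thm:comp} now gives:

\begin{cor}\label{cor:monads}
For every presentably symmetric monoidal $\infty$-category $\V$ and every space $X$, there is a monoidal equivalence
\[
\Coll_X(\V)\simeq\End^{L,\otimes}_\V(\Fun(\Sym X,\V)),
\]
natural in $\V$. Consequently, the $\V$-enriched $\infty$-operads of Chu and Haugseng with space of colours $X$ are equivalent to those of Zetto. With varying colours, flagged $\V$-enriched $\infty$-operads are the associative algebras in $\KL_\cS(\V)$.\qed
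\end{cor}

\begin{remark}
Since the equivalence is monoidal, it also identifies the $\infty$-cooperads, the bimodules, and the bar-cobar adjunctions \cite[\S 4.3]{Hau} of the two approaches, for any space of colours. Moreover, Zetto \cite{Zet} shows that monads on $\V[X]$ embed fully faithfully into presentably symmetric monoidal $\V$-algebras under $X$, by passing to right modules, and he characterizes the image. By Corollary~\ref{cor:monads}, this description applies to the enriched $\infty$-operads of \cite{CH}.
\end{remark}

\end{document}
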